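\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,mathtools,microtype}
\usepackage[a4paper,textwidth=155mm,textheight=235mm,centering]{geometry}
\usepackage[hidelinks,unicode]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ee}{\mathrm e}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\title[Pair correlation for $n\log n$: a short proof]
{Metric Poissonian Pair Correlation for \(n\log n\):\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\raggedbottom

\begin{abstract}
We give a short proof of the theorem of Tan, Zhang and Zhou that almost
every dilate of $(n\log n)_{n\ge1}$ has Poissonian pair correlation.
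The main step is an elementary bound $O(N^{7/3})$ for a four-point count
at tolerance $N^{-1}$, obtained by applying one pigeonhole lemma twice.
An exact Plancherel identity expresses the second moment of the unsmoothed
statistic through the Riemann zeta function, and the classical estimate
$\zeta(1/2+it)\ll(1+|t|)^{27/164}$ completes the proof.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

Aistleitner, El-Baz and Munsch~\cite[Section~9]{AEM} asked whether the
sequences $n^\theta$ with $0<\theta<1$, $n+\log n$ and $n\log n$ are
metric Poissonian. Rudnick and Technau~\cite{RT} settled the first case,
and Tan, Zhang and Zhou~\cite{TZZ1,TZZ2} settled the other two.
This paper gives a simpler proof for $n\log n$.

Write $\|t\|$ for the distance from $t$ to $\ZZ$. For a real sequence
$(x_n)_{n\ge1}$ and $\alpha\in\RR$, put
\[
 R_N(s;\alpha)=\frac1N\#\{1\le m\ne n\le N:
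      \|\alpha(x_m-x_n)\|\le s/N\}.
\]
The dilate $(\alpha x_n)$ has \emph{Poissonian pair correlation} when
$R_N(s;\alpha)\to2s$ for all $s\ge0$. One calls $(x_n)$
\emph{metric Poissonian} when this happens for almost every $\alpha$.

\begin{theorem}[{Tan, Zhang and Zhou~\cite[Theorem~1.1]{TZZ2}}]
\label{thm:main}
There is a set of Lebesgue measure zero such that, for all real $\alpha$
outside it and all $s\ge0$,
\[
 \lim_{N\to\infty}\frac1N\#\{1\le m\ne n\le N:
    \|\alpha(m\log m-n\log n)\|\le s/N\}=2s.
\]
\end{theorem}

The proof in \cite{TZZ2} smooths the statistic, discards small pairs,
and applies a localized Mellin transform on dyadic blocks. This reduces
the theorem to a bound $O(N^{7/3-\sigma})$ for a four-point count at
tolerance $N^{-1}$. Most of that paper is spent on this bound, which is
proved by multidimensional van der Corput $A$- and $B$-processes.

We keep their plan of passing to such a count by a Mellin transform, and
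replace both of its steps. In the first step we let the window scale with
$\alpha$. The error in the statistic is then a finite sum of dilated
fractional parts, and its Mellin transform has $\zeta(1/2+it)$ as an exact
factor. No smoothing or removal of pairs is needed. The zeta function and
four-point counts at small tolerance were brought into this problem in
\cite{AEM}; see also the criteria of Kerr and Wang~\cite{KW}.
Plancherel's theorem for dilated fractional parts is familiar from the
Nyman--Beurling criterion; see B\'aez-Duarte, Balazard, Landreau and
Saias~\cite{BBLS}.

In the second step we bound the count by $O(N^{7/3})$ without exponential
sums. The tool is the argument by which Garaev~\cite{Garaev} proved
Konyagin's bound $O(N^{5/2})$ for the additive energy of a convex set.
We use it in the ``lucky pairs'' form of Bradshaw, Hanson and
Rudnev~\cite[Section~3]{BHR}, who iterate it for longer sums. For energy
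bounds under conditions on higher derivatives, see also
Olmezov~\cite{Olmezov}. We apply the argument once to sums of two terms,
and once more to the resulting gaps, viewed as a function of both their
position and their length. The second application lowers $5/2$ to $7/3$.

The exponent $7/3$ suffices because the zeta function supplies a power
saving. We quote two classical facts from Titchmarsh's book
\cite[Section~2.1 and Theorem~5.18]{Titchmarsh}. The first is
\begin{equation}\label{eq:zeta-mellin}
 \int_0^\infty\{x\}x^{-w-1}\,dx=-\frac{\zeta(w)}w
 \qquad(0<\operatorname{Re}w<1),
\end{equation}
where $\{x\}=x-\lfloor x\rfloor$. The second is that
\begin{equation}\label{eq:zeta-bound}
 |\zeta(\tfrac12+it)|\ll(1+|t|)^{\mu}\qquad(t\in\RR)
\end{equation}
holds with $\mu=27/164$. Any exponent $\mu<1/6$ would serve equally well.

Section~\ref{sec:reduction} rewrites the statistic in terms of fractional
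parts. Section~\ref{sec:moment} estimates the second moment and derives
Theorem~\ref{thm:main} from the counting bound, which is proved in
Section~\ref{sec:count}. Appendix~\ref{app:saving} is not needed for the
theorem. It improves the count to $O(N^{23/10})$, which recovers
\cite[Proposition~3.1]{TZZ2} with $\sigma=1/30$ and allows the
Hardy--Littlewood exponent $1/6+\varepsilon$ to be used in
\eqref{eq:zeta-bound} instead.

Throughout, $N\ge2$ is an integer, $L=\log N$, $f(x)=x\log x$,
$x_n=f(n)$ and $G_h(x)=f(x+h)-f(x)$. Note that $f'\ge1$ on $[1,\infty)$.
Implied constants are absolute, except that in Sections~\ref{sec:reduction}
and~\ref{sec:moment} they may depend on $s$ and $\mu$.

\section{Reduction to fractional parts}\label{sec:reduction}

Fix $s>0$, let $N>s$, and put $\delta=s/N<1$. Let $\cA_N$ be the multiset
of the $\binom N2$ gaps $f(n)-f(m)$ with $1\le m<n\le N$. All of them lie
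in $[1,NL]$. For $\alpha>0$, define
\begin{equation}\label{eq:Delta}
 \Delta_{N,s}(\alpha)=\sum_{a\in\cA_N}
   \bigl(\{\alpha(a-\delta)\}-\{\alpha(a+\delta)\}\bigr).
\end{equation}
If $\alpha\delta<1/2$ and $\alpha(a-\delta)\notin\ZZ$, then
\[
 \mathbf 1_{\|\alpha a\|\le\alpha\delta}
 =\lfloor\alpha(a+\delta)\rfloor-\lfloor\alpha(a-\delta)\rfloor
 =2\alpha\delta+\{\alpha(a-\delta)\}-\{\alpha(a+\delta)\}.
\]
Sum over $a$ and multiply by $2/N$. For every $\alpha>0$ outside a
countable set depending only on $s$, we obtain
\begin{equation}\label{eq:exact}
 R_N(\alpha s;\alpha)=2\alpha s\Bigl(1-\frac1N\Bigr)
      +\frac2N\Delta_{N,s}(\alpha)
 \qquad\bigl(N>\max(s,2\alpha s)\bigr).
\end{equation}
Our aim is therefore to prove power decay in $N$ for
\[
 V_N(s)=\frac1{N^2}\int_0^\infty|\Delta_{N,s}(\alpha)|^2\,
        \frac{d\alpha}{\alpha^2}.
\]

\section{The second moment and four-point counting}\label{sec:moment}

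\subsection{Counting nearly equal values}

For a real function $\phi$ on a finite set $P$ and $\gamma>0$, write
\[
 E(\phi;\gamma)=\#\{(p,p')\in P^2:|\phi(p)-\phi(p')|<\gamma\}.
\]
Let $C_k$ be the number of $p\in P$ with $k/N\le\phi(p)<(k+1)/N$.
For every integer $q\ge1$, Cauchy's inequality gives
\begin{equation}\label{eq:bins}
 E(\phi;q/N)\le\sum_{|j|\le q}\sum_{k\in\ZZ}C_kC_{k+j}
 \le(2q+1)\sum_{k\in\ZZ}C_k^2\le(2q+1)E(\phi;1/N).
\end{equation}
Put $F(n,m)=f(n)+f(m)$ on $\{1,\ldots,N\}^2$. Our four-point count is
\[
 \cE_N=E(F;1/N)
 =\#\{1\le n_1,\ldots,n_4\le N:
       |f(n_1)+f(n_2)-f(n_3)-f(n_4)|<1/N\}.
\]

Let $J$ be an interval of length $|J|\le2\delta$. Two translates $a+J$
and $a'+J$ overlap in measure at most $|J|$, and in measure zero unless
$|a-a'|<2\delta$. By \eqref{eq:bins} with $q=\lceil2s\rceil$,
\begin{equation}\label{eq:overlap}
 \int_\RR\Bigl(\sum_{a\in\cA_N}\mathbf 1_{a+J}(x)\Bigr)^2dx
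 \le|J|\,E(F;2\delta)\ll|J|\,\cE_N.
\end{equation}

\subsection{The Mellin transform and Plancherel}

\begin{proposition}\label{prop:moment}
If \eqref{eq:zeta-bound} holds with an exponent $0\le\mu<1/2$, then
\[
 V_N(s)\ll N^{-3}(N^2L)^{2\mu}\,\cE_N\qquad(N>s).
\]
\end{proposition}

\begin{proof}
Write $w=1/2+it$, and set
\[
 r(x)=\sum_{a\in\cA_N}\mathbf 1_{[a-\delta,a+\delta]}(x),\qquad
 M(t)=\int_0^\infty r(x)x^{w-1}\,dx
     =\sum_{a\in\cA_N}\frac{(a+\delta)^w-(a-\delta)^w}w.
\]
By \eqref{eq:zeta-mellin}, we have
$\int_0^\infty\{\alpha b\}\alpha^{-w-1}\,d\alpha=-b^w\zeta(w)/w$ for
$b>0$. Hence \eqref{eq:Delta} gives
\[
 \int_0^\infty\Delta_{N,s}(\alpha)\alpha^{-w-1}\,d\alpha=\zeta(w)M(t).
\]
The left side is the Fourier transform of
$u\mapsto\Delta_{N,s}(e^u)e^{-u/2}$. This function is in
$L^1(\RR)\cap L^2(\RR)$, because $\Delta_{N,s}(\alpha)=O_N(\min(1,\alpha))$.
Likewise, $M(-t)$ is the Fourier transform of $u\mapsto r(e^u)e^{u/2}$.
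Plancherel's theorem and \eqref{eq:overlap} yield
\begin{gather}
 N^2V_N(s)=\frac1{2\pi}\int_\RR|\zeta(\tfrac12+it)|^2|M(t)|^2\,dt,
 \label{eq:plancherel}\\
 \int_\RR|M(t)|^2\,dt=2\pi\int_0^\infty r(x)^2\,dx\ll\delta\,\cE_N.
 \label{eq:total}
\end{gather}

We also need decay for large $|t|$. Put $X=NL+1$ and $T=X/\delta$, so that
$1\le T\ll N^2L$. Let $U\ge T$ and $\rho=e^{1/U}$. Passing from $r(x)$ to
$r(\rho x)$ moves each endpoint $a\pm\delta\le X$ to the left by at most
$X(1-1/\rho)\le X/U\le\delta$. Thus
\[
 |r(x)-r(\rho x)|\le\sum_{\pm}\sum_{a\in\cA_N}\mathbf 1_{a+J_\pm}(x),
 \qquad J_\pm=[\pm\delta-X/U,\ \pm\delta].
\]
The Mellin transform of $r(x)-r(\rho x)$ is $(1-\rho^{-w})M(t)$, and
\[
 |1-\rho^{-w}|=|e^{it/U}-\rho^{-1/2}|\ge|\sin(t/U)|\ge\sin1
 \qquad(U\le|t|\le2U).
\]
Using Plancherel's theorem and \eqref{eq:overlap} again, we get
\begin{equation}\label{eq:tail}
 \int_{U\le|t|\le2U}|M(t)|^2\,dt
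 \ll\int_0^\infty|r(x)-r(\rho x)|^2\,dx
 \ll\frac XU\,\cE_N=\frac TU\,\delta\,\cE_N.
\end{equation}

Insert \eqref{eq:zeta-bound} in \eqref{eq:plancherel}. Use
\eqref{eq:total} for $|t|\le T$, and \eqref{eq:tail} with $U=2^jT$,
$j\ge0$, for the rest. Since $2\mu<1$,
\[
 N^2V_N(s)\ll T^{2\mu}\delta\,\cE_N
       \Bigl(1+\sum_{j\ge0}2^{(2\mu-1)j}\Bigr)
 \ll(N^2L)^{2\mu}N^{-1}\cE_N.\qedhere
\]
\end{proof}

\subsection{The counting bound}

The following estimate is proved in Section~\ref{sec:count}.

\begin{proposition}\label{prop:count}
We have $\cE_N\ll N^{7/3}$.
\end{proposition}

For $\mu=27/164$ we have $-3+4\mu+7/3=-1/123$.
Propositions~\ref{prop:moment} and~\ref{prop:count} therefore give,
for each $s>0$,
\begin{equation}\label{eq:variance}
 V_N(s)\ll N^{-1/124}.
\end{equation}

\subsection{Deduction of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We follow the usual subsequence argument, as in Rudnick and
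Sarnak~\cite{RS}. Since $R_N(s;-\alpha)=R_N(s;\alpha)$, we may assume
$\alpha>0$. Let $N_k=k^{125}$. For each $s>0$, \eqref{eq:variance} gives
\[
 \int_0^\infty\sum_{k:\,N_k>s+1}
 \Bigl|\frac{\Delta_{N_k,s}(\alpha)}{N_k}\Bigr|^2\frac{d\alpha}{\alpha^2}
 \ll\sum_{k\ge1}k^{-125/124}<\infty.
\]
Hence $\Delta_{N_k,s}(\alpha)/N_k\to0$ almost everywhere. Apply this to all
positive rational $s$ and use \eqref{eq:exact}. For every $\alpha>0$
outside a single null set,
\[
 R_{N_k}(s';\alpha)\longrightarrow2s'
 \qquad\text{for all }s'\in\alpha\QQ_{>0}.
\]

Fix such an $\alpha$ and any real $s>0$. Choose $s_-<s<s_+$ in
$\alpha\QQ_{>0}$. If $k$ is large and $N_k\le N\le N_{k+1}$, then
$s_-/N_k\le s/N\le s_+/N_{k+1}$, because $N_{k+1}/N_k\to1$. Comparing the
sets of pairs being counted gives
\[
 N_kR_{N_k}(s_-;\alpha)\le NR_N(s;\alpha)
 \le N_{k+1}R_{N_{k+1}}(s_+;\alpha).
\]
So all limit points of $R_N(s;\alpha)$ lie in $[2s_-,2s_+]$. As
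$\alpha\QQ_{>0}$ is dense in $(0,\infty)$, we conclude that
$R_N(s;\alpha)\to2s$. Finally, $0\le R_N(0;\alpha)\le R_N(s;\alpha)$ for
every $s>0$, so $R_N(0;\alpha)\to0$.
\end{proof}

\section{The four-point estimate}\label{sec:count}

\subsection{Localization to close pairs}

A level set of a function that increases in both variables meets few
cells of a grid. The next lemma is the resulting form of the lucky pairs
argument of \cite{Garaev,BHR}.

\begin{lemma}\label{lem:close}
Let $P\subset(0,X_1]\times(0,X_2]$ be finite. Suppose that $\phi:P\to\RR$
satisfies $\phi(p')-\phi(p)\ge1/N$ whenever $p_1'>p_1$ and $p_2'>p_2$.
Given an integer $K\ge1$, call $(p,p')\in P^2$ \emph{close} if
\[
 |\phi(p)-\phi(p')|<1/N,\qquad |p_1-p_1'|<X_1/K,\qquad |p_2-p_2'|<X_2/K.
\]
Then $E(\phi;1/N)$ is at most $6K$ times the number of close pairs.
\end{lemma}

\begin{proof}
Cut the rectangle into $K^2$ congruent half-open cells $Q_{ij}$,
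$1\le i,j\le K$, indexed in increasing order along each axis. Let
$C_{k,i,j}$ count the points $p\in P\cap Q_{ij}$ with
$k/N\le\phi(p)<(k+1)/N$. If $i<i'$ and $j<j'$, the hypothesis shows that
$C_{k,i,j}$ and $C_{k,i',j'}$ cannot both be nonzero. For fixed $k$, there
is thus at most one nonzero $C_{k,i,j}$ for each of the $2K-1$ values
of $i-j$. By \eqref{eq:bins} and Cauchy's inequality,
\[
 E(\phi;1/N)\le3\sum_k\Bigl(\sum_{i,j}C_{k,i,j}\Bigr)^2
 \le6K\sum_{k,i,j}C_{k,i,j}^2.
\]
The last sum counts only close pairs, each at most once.
\end{proof}

\subsection{Two applications of the lemma}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
Put $K=\lceil N^{1/3}\rceil$ and $H=N/K$. Define $G(n,h)=G_h(n)$ on the
set of pairs of positive integers with $h\le H$ and $n+h\le N$.

The function $F$ grows by at least $1$ when either variable grows by $1$.
So Lemma~\ref{lem:close} applies to $F$ with $X_1=X_2=N$. There are $N^2$
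close pairs with $p=p'$. In any other close pair, one coordinate must
increase and the other must decrease. Up to order, such a pair is
$p=(n+h,m)$, $p'=(n,m+y)$ with $1\le h,y<H$, and then
$F(p)-F(p')=G_h(n)-G_y(m)$. Therefore
\begin{equation}\label{eq:first}
 \cE_N\le6K\bigl(N^2+2E(G;1/N)\bigr).
\end{equation}

For $x,h\ge1$, we have
\begin{equation}\label{eq:G-monotone}
 G_{h+1}(x)-G_h(x)\ge1,\qquad
 G_h'(x)=\log\Bigl(1+\frac hx\Bigr)\ge\frac1{x+h}.
\end{equation}
So Lemma~\ref{lem:close} also applies to $G$, with $X_1=N$, $X_2=H$ and
the same $K$. Let $(n,h)$ and $(m,y)$ form a close pair.
If $h=y$, then \eqref{eq:G-monotone} forces $n=m$, since
$n+h,m+h\le N$. This case gives at most $NH$ pairs.

Otherwise we may assume $h>y$, at the cost of a factor $2$. Then
\eqref{eq:G-monotone} forces $j=m-n>0$, and
\[
 1\le h\le H,\qquad 1\le h-y<H/K,\qquad 1\le j<N/K.
\]
There are at most $NH^2/K^2$ such triples $(h,y,j)$. Fix one. For
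$1\le x\le N-h$,
\[
 \frac{d}{dx}\bigl(G_h(x)-G_y(x+j)\bigr)
 =\log\Bigl(1+\frac hx\Bigr)-\log\Bigl(1+\frac y{x+j}\Bigr)
 \ge\log\frac{x+h}{x+y}\ge\frac{h-y}{x+h}\ge\frac1N.
\]
Hence at most two integers $n$ in this range satisfy
$|G_h(n)-G_y(n+j)|<1/N$. It follows that
\[
 E(G;1/N)\le6K\Bigl(NH+\frac{4NH^2}{K^2}\Bigr)
 =6N^2+\frac{24N^3}{K^3}\le30N^2.
\]
By \eqref{eq:first}, $\cE_N\le366KN^2\ll N^{7/3}$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\appendix

\section{A power saving in the four-point count}\label{app:saving}

The power saving can also be taken from the count itself. As in
\cite{TZZ2}, we use a Fej\'er kernel to detect when an implicit root is
near an integer. After the two localizations, a single
one-dimensional estimate is enough. This is the second derivative test
\cite[Theorem~2.2]{GK}: if $g$ is real and $C^2$ with
$|g''|\asymp\Lambda>0$ on an interval $J$ of length at most $N$, then
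\begin{equation}\label{eq:vdc}
 \sum_{n\in J}\ee(g(n))\ll N\Lambda^{1/2}+\Lambda^{-1/2},
 \qquad\text{where }\ee(t)=\exp(2\pi it).
\end{equation}

\begin{proposition}\label{prop:saving}
We have $\cE_N\ll N^{23/10}$.
\end{proposition}

With this bound, Proposition~\ref{prop:moment} already gives
\eqref{eq:variance} for $\mu=1/6+\varepsilon$ with small $\varepsilon>0$.

\begin{proof}
Let $\cE_N^*$ be the count $\cE_N$ with all four variables restricted to
$(N/2,N]$. For $I\subset\{1,\ldots,N\}$,
\[
 \int_\RR\Bigl|\sum_{n\in I}\ee\bigl(tNf(n)/2\bigr)\Bigr|^4
       \Bigl(\frac{\sin\pi t}{\pi t}\Bigr)^2dt
 =\sum_{p,p'\in I^2}\max\Bigl(0,1-\frac N2|F(p)-F(p')|\Bigr).
\]
The right side lies between $\frac12E(F|_{I^2};1/N)$ and
$E(F|_{I^2};2/N)$. Split $\{1,\ldots,N\}$ along the intervals
$(2^{i-1},2^i]$ with $1\le2^i<2N$. Minkowski's inequality and
\eqref{eq:bins} give $\cE_N^{1/4}\ll\sum_i(\cE_{2^i}^*)^{1/4}$.
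It thus suffices to prove $\cE_N^*\ll N^{23/10}$ for large $N$.

Put $H=N^{7/10}$ and $D=N^{1/2}$. Apply Lemma~\ref{lem:close} as in
Section~\ref{sec:count}, first to $F$ with $K=\lceil N^{3/10}\rceil$,
then to $G$ with $K=\lceil N^{1/5}\rceil$. This gives
\begin{equation}\label{eq:nu-sum}
 \cE_N^*\ll N^{23/10}+N^{1/2}
   \sum_{\substack{1\le y\le h\le H\\ h-y\le D}}\nu(h,y),
\end{equation}
where $\nu(h,y)$ counts the pairs of integers $n,m\in(N/2,N]$ with
$|G_h(n)-G_y(m)|<1/N$. We must show that the sum is $O(N^{9/5})$.
Write $d=h-y$, and let $C$ be a large absolute constant. By
\eqref{eq:G-monotone}, each $n$ admits $O(1)$ values of $m$. So the terms
with $d\le CN^{1/10}$ contribute $O(N^{11/10}H)=O(N^{9/5})$.

Now let $d>CN^{1/10}$ and $\nu(h,y)>0$. Then $y\asymp h$, because
$G_h(n)\asymp hL$ and $G_y(m)\asymp yL$. Let $J$ be the interval of those
$x\in[N/2,N]$ for which $G_y(\kappa)=G_h(x)$ has a root
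$\kappa=\kappa(x)\in[N/4,2N]$. Since $G_y'\asymp h/N$ on $[N/4,2N]$, each
pair counted by $\nu(h,y)$ has $n\in J$ and $|\kappa(n)-m|\ll1/h$.
Implicit differentiation gives
\[
 \kappa'=\frac{G_h'(x)}{G_y'(\kappa)}\asymp1,\qquad
 \kappa''=\kappa'\,G_h'(x)\bigl(B_y(\kappa)-B_h(x)\bigr),
\]
where, for $x\asymp N$,
\[
 B_h(x)=-\frac{G_h''(x)}{G_h'(x)^2}
 =\frac h{x(x+h)\log^2(1+h/x)}=\frac1h+O\Bigl(\frac h{N^2}\Bigr).
\]
Here we used $(1+\xi)\log^2(1+\xi)=\xi^2(1+O(\xi^2))$ with $\xi=h/x$.
As $h^3/N^2\le N^{1/10}<d/C$, we have
$B_y(\kappa)-B_h(x)=d/(hy)+O(h/N^2)\asymp d/h^2$. Consequently
$\kappa''\asymp\lambda$ on $J$, where $\lambda=d/(hN)<1$.

Take $Q=\min(h,\lfloor\lambda^{-1/3}\rfloor)$. The condition
$\|\kappa(n)\|\ll1/h$ confines $\kappa(n)$ to $O(1)$ arcs of $\RR/\ZZ$ of
length $1/(2Q)$. The nonnegative kernel $\sum_{|q|<Q}(1-|q|/Q)\ee(qt)$ is
$\gg Q$ for $\|t\|\le1/(4Q)$. Translating it to each arc and using
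\eqref{eq:vdc}, we obtain
\[
 \nu(h,y)\ll\frac NQ+\frac1Q\sum_{1\le q<Q}
     \Bigl|\sum_{n\in J}\ee(q\kappa(n))\Bigr|
 \ll\frac Nh+N\lambda^{1/3}+\lambda^{-1/2}.
\]
Summed over $h\le H$ and $1\le d\le D$, the right side is
\[
 \ll NDL+N^{2/3}H^{2/3}D^{4/3}+N^{1/2}H^{3/2}D^{1/2}\ll N^{9/5}.
\]
Together with \eqref{eq:nu-sum}, this proves the proposition.
\end{proof}

\end{document}
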